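\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On a generic method for simultaneous adaptation under several loss functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an estimation problem in which a good estimator is available for each of several loss functions. We construct a generic method that merges these estimators into one. It applies to every dominated model with i.i.d.\ observations, to seminorm losses of polynomially bounded range and to arbitrary initial estimators. At every parameter, the merged estimator matches one chosen initial estimator up to a factor four. It matches all the others up to the same factor and a remainder given by a modulus of continuity. For $L^p$-losses in white noise, regression and density estimation, the remainder is $\eps_n=\sqrt{\log n/n}$ if $p\leq 2$ and $\eps_n^{2/p}\rho_\infty^{1-2/p}$ if $p>2,$ where $\rho_\infty$ is the risk of the initial sup-norm estimator. We show in white noise that the latter term cannot be improved, and that a set of $L^p$-losses can always be merged at a nearly parametric cost if and only if at most one exponent exceeds two. For convex parameter spaces in white noise, we also give a necessary and sufficient condition for simultaneous adaptation under arbitrary seminorms.
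\end{abstract}

\section{Introduction}

In the Gaussian white noise model, the data are a path $(Y_t)_{t\in[0,1]}$ satisfying
\begin{align}
 dY_t=f(t)\,dt+n^{-1/2}dW_t, \label{eq.model}
\end{align}
where $W$ is a Brownian motion and $f$ is unknown. An estimator of $f$ that is tuned to one loss is often suboptimal for another. For H\"older balls of unknown smoothness, Schmidt-Hieber \cite{sh} overcame this by truncating large wavelet coefficients, and obtained the minimax rates under all $L^p$-losses with one estimator. That article also raises the general problem behind the example. If optimal estimators exist for two losses separately, must there be one that is optimal for both? Can it be built from them by a generic method? We answer these questions, for two losses and for many.

To describe the main result in a special case, take arbitrary estimators $\widehat f_p$ for up to $n$ exponents $p,$ including $p=\infty.$ Let $\rho_p(f)$ be the $L^p$-risk of $\widehat f_p$ at $f,$ and put $\eps_n=\sqrt{\log n/n}.$ From twice as much data, we build one estimator whose $L^p$-risk at every bounded $f$ is at most of order
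\begin{align}
 \rho_p(f)+\eps_n \quad (p\leq 2), \qquad\quad \rho_p(f)+\eps_n^{2/p}\rho_\infty(f)^{1-2/p} \quad (p>2), \label{eq.intro}
\end{align}
up to an additive $1/n$ in each $\rho_p.$ The bound is pointwise in $f,$ so no parameter space has to be specified. In particular, an $L^2$-adaptive and an $L^\infty$-adaptive estimator can always be merged at the cost $\eps_n.$ For two exponents above two the situation is different. Adaptive estimators may exist for each loss while every single estimator loses a power of $n,$ and the remainder in \eqref{eq.intro} is the exact size of this obstruction. The general theorem holds for seminorm losses in any dominated i.i.d.\ model. For convex parameter spaces in model \eqref{eq.model}, we go further and characterize the rates that can be attained simultaneously.

Earlier results on several losses concern particular problems. Wavelet thresholding is within logarithmic factors of the minimax risk for a large scale of losses and Besov balls (Donoho et {\it al.} \cite{djkp}). Block thresholding is adaptive for both $L^2$- and pointwise loss (Cai \cite{cai}), and a function and its derivatives can be estimated efficiently at the same time (Efromovich \cite{efr}). Conflicts between global losses and the estimation of functionals were found by Bickel and Ritov \cite{br} and by Cai, Low and Zhao \cite{clz}.

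The general theories of adaptation and aggregation fix one loss. This includes Lepski's method \cite{lep}, the theory of Cai and Low \cite{cl} for linear functionals, and the selection rule of Goldenshluger \cite{gol}. Closest to our setting are Juditsky and Nemirovski \cite{jn}. For one seminorm, they intersect convex classes with balls around preliminary estimators and compare the resulting sets by pairwise tests. We borrow this localization. With several losses, however, it may be that none of the given estimators is acceptable, and pairwise comparisons do not describe the problem. We therefore construct a new point, as Bousquet, Kane and Moran \cite{bkm} do for hypothesis selection in total variation.

If the errors of the initial estimators were known, any point in the intersection of the corresponding balls would be simultaneously optimal. The difficulty is that these radii cannot be estimated. Instead, we list balls of all dyadic radii and find a distribution that is close to every listed set containing the truth, without finding out which sets these are. This is done by exponential weighting with a many-set version of the Le Cam--Birg\'e tests \cite{bir}. The mechanism is not new. Weighting over convex sets, at a cost logarithmic in their number, underlies the bounds of Chen and Rakhlin \cite{cr} for interactive decision making, which build on Lattimore and Gy\"orgy \cite{lg}. We give a short direct proof of the exponential moment bound that we need.

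Section \ref{sec.known} treats a known parameter space. Section \ref{sec.adapt} contains the counterexample, the merging method and the characterization for convex classes. All proofs are collected in Section \ref{sec.proofs}.

{\it Notation:} Parameters and estimators take values in a separable Banach space $V,$ and estimators may be randomized. A {\it loss} is a continuous seminorm $\ell$ on $V.$ The {\it $\ell$-risk} of $\widehat f$ at $f$ is $\E_f^{1/2}[\ell(\widehat f-f)^2],$ and $R_n(\Theta,\ell)$ is the minimax risk over $\Theta$ at sample size $n.$ In model \eqref{eq.model}, $V$ is continuously embedded in $L^2[0,1].$ For $L^p$-losses, we take for $V$ the uniform closure of the step functions with rational jump points, which contains $C[0,1],$ and we write $R_n(\Theta,p).$ The Hellinger distance is given by $h^2(P,Q)=1-\int\sqrt{dP\,dQ}.$

\section{Simultaneous estimation for a known parameter space}
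\label{sec.known}

Suppose that $\widehat f_j$ has $\ell_j$-risk at most $r_j$ over a known set $\Theta,$ for $j=1,\ldots,k.$ Minimizing $x\mapsto\sum_j\ell_j(x-\widehat f_j)^2/r_j^2$ and comparing with $x=f$ gives an estimator with $\ell_j$-risk $\lesssim\sqrt k\,r_j$ for every $j.$ For a fixed number of losses, simultaneous minimax rates are therefore available in any model. For convex classes, the correct dependence on $k$ is as follows.

\begin{thm}
\label{thm.known}
In model \eqref{eq.model}, let $k\geq 3.$
\begin{itemize}
\item[(i)] Let $\Theta\subset V$ be bounded and convex, and let $\ell_1,\ldots,\ell_k$ be losses with $R_n(\Theta,\ell_j)>0.$ There is an estimator whose $\ell_j$-risk over $\Theta$ is at most $C\sqrt{\log k}\,R_n(\Theta,\ell_j)$ for every $j,$ where $C$ is a numerical constant.
\item[(ii)] For every $n,$ there are such a set and $k$ such losses for which $C\sqrt{\log k}$ cannot be replaced by any number below $\sqrt{\log(k-1)/8}.$
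\end{itemize}
\end{thm}

The simple rule above needs the numbers $r_j.$ These are unavailable if the parameter space is unknown.

\section{Simultaneous adaptation}
\label{sec.adapt}

For $1\leq p\leq q\leq\infty,$ define $\theta=\theta(p,q)$ by
\begin{align*}
 \theta=0 \quad\text{if } p\leq 2, \qquad \theta=\frac{1/2-1/p}{1/2-1/q}\quad\text{if } p>2.
\end{align*}
By H\"older's inequality, $\|e\|_p\leq\|e\|_2^{1-\theta}\|e\|_q^\theta$ on $[0,1].$ Our first result shows that separate adaptation does not imply simultaneous adaptation, even for two convex classes and two $L^p$-losses.

\begin{thm}
\label{thm.negative}
In model \eqref{eq.model}, let $2<p<q\leq\infty$ and $\gamma=(1/p-1/q)/9.$ There is a $c>0$ such that, for all large $n,$ the unit ball of $L^\infty$ contains convex sets $\Theta_1,\Theta_2,$ depending on $n,$ with the following properties.
\begin{itemize}
\item[(i)] One estimator is minimax under $L^p$-loss over both sets, up to the factor $6.$ Another one has this property under $L^q$-loss.
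\item[(ii)] If the $L^q$-risk of an estimator over $\Theta_1$ is at most $n^\gamma R_n(\Theta_1,q),$ then its maximal $L^p$-risk over $\Theta_2$ is at least
\begin{align*}
 c\,\eps_n^{1-\theta}R_n(\Theta_2,q)^\theta\ \geq\ n^\gamma\max\big(R_n(\Theta_2,p),\eps_n\big).
\end{align*}
\end{itemize}
\end{thm}

In the example, the two optimal estimators differ by a spike that is too thin to be detected. One loss requires us to keep it and the other requires us to remove it. We show next that undetectable differences are the only obstruction.

\subsection{Construction of the merged estimator}

We now allow a general model. Let $X_1,\ldots,X_{2n}$ be i.i.d.\ with law $P,$ and let $f\in V$ be the quantity of interest. The model specifies which pairs $(P,f)$ are possible. Denote by $\mM$ the convex hull of these pairs, and assume that all laws are dominated by one $\sigma$-finite measure. For a set $C$ of laws or of pairs, $h(U,C)$ is the infimum of $h(U,Q)$ over the laws $Q$ occurring in $C.$

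Let $\ell_0,\ldots,\ell_k$ be losses, not necessarily distinct, and let $\widehat f_0,\ldots,\widehat f_k$ be any estimators based on $X_1,\ldots,X_n.$ The loss $\ell_0$ is given priority. We assume that
\begin{align}
 n\geq 3,\qquad k<n,\qquad \ell_j(f-g)\leq n \quad\text{for all } j \text{ and all } (P,f),(Q,g)\in\mM. \label{eq.size}
\end{align}
Replacing the last two bounds by a fixed power of $n$ would only change numerical constants. The estimator is built in three steps.

{\it Step 1.} Round $\widehat f_j$ to an element $g_j$ of a countable dense subset of $V,$ such that $\ell_j(g_j-\widehat f_j)\leq 1/n.$ Let $\mR$ consist of $\infty$ and the numbers $2^s/n<n$ with $s=0,1,\ldots,$ and put
\begin{align*}
 B_j(t)=\{(Q,g)\in\mM:\ \ell_j(g-g_j)\leq t\},\qquad t\in\mR.
\end{align*}
List the nonempty sets among $B_j(t)\cap B_0(t'),$ where $0\leq j\leq k$ and $t,t'\in\mR.$ Let $C_1,\ldots,C_m$ be the corresponding convex sets of laws, and let $\pi_i=1/m.$

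{\it Step 2.} Write $Z_1,\ldots,Z_N$ for the remaining $N=n$ observations, and let $\eta=1/(5N).$ Call $w\in\mathbb{R}^m$ a weight vector if its entries are positive, rational and sum to one. For each weight vector, Lemma \ref{lem.step} below provides a law $U^w$ in the convex hull of $\bigcup_iC_i$ and positive functions $\phi_i^w$ with
\begin{align}
 \sum_{i=1}^m w_i\phi_i^w=1,\qquad \sup_{Q\in C_i}\int\frac{dQ}{\phi_i^w}\leq 1-h^2(U^w,C_i)+\eta \quad\text{for all } i. \label{eq.step}
\end{align}
Define weight vectors $w^1,\ldots,w^{N+1}$ recursively, each time taking the first one in a fixed enumeration that satisfies
\begin{align*}
 w_i^1\geq e^{-\eta}\pi_i,\qquad w_i^{s+1}\geq e^{-\eta}w_i^s\,\phi_i^{w^s}(Z_s)\qquad\text{for all } i.
\end{align*}
This is possible because the right-hand sides sum to less than one. Set $\widehat U=N^{-1}\sum_{s=1}^NU^{w^s}.$

{\it Step 3.} Let $\widehat t$ be the smallest $t\in\mR$ with $h(\widehat U,B_0(t))<3\eps_n.$ It exists because $B_0(\infty)=\mM.$ Pick $(\widehat P,\widehat f)\in B_0(\widehat t)$ with $h(\widehat U,\widehat P)<3\eps_n.$ We call $\widehat f$ the {\it merged estimator}.

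The $g_j$ and $\widehat U$ take only countably many values, so all these choices can be made measurably. To state the risk bound, put
\begin{align*}
 \rho_j=\rho_j(P,f)=\E^{1/2}\big[\ell_j(\widehat f_j-f)^2\big]+\frac1n
\end{align*}
and introduce a constrained version of the modulus of continuity of Donoho and Liu \cite{dl},
\begin{align*}
 \Omega_j(\eps,b)=\sup\big\{\ell_j(g-g'):\ (Q,g),(Q',g')\in\mM,\ h(Q,Q')\leq\eps,\ \ell_0(g-g')\leq b\big\}.
\end{align*}

\begin{thm}
\label{thm.main}
Assume \eqref{eq.size}. For every $(P,f)$ in the model, the merged estimator satisfies
\begin{align*}
 \E^{1/2}\big[\ell_0(\widehat f-f)^2\big]&\leq 4\rho_0,\\
 \E^{1/2}\big[\ell_j(\widehat f-f)^2\big]&\leq 4\rho_j+37\,\Omega_j(\eps_n,\rho_0),\qquad j=1,\ldots,k.
\end{align*}
\end{thm}

The proof rests on the following property of Step 2.

\begin{prop}
\label{prop.weights}
Let $C_1,\ldots,C_m$ be any nonempty convex sets of laws dominated by one $\sigma$-finite measure, and let $\pi_i>0$ with $\sum_i\pi_i\leq1.$ If $Z_1,\ldots,Z_N$ are i.i.d.\ with law $P,$ then the output of Step 2 satisfies
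\begin{align*}
 \E\big[\exp\big(Nh^2(\widehat U,C_i)\big)\big]\leq 2/\pi_i\qquad\text{for every } i \text{ with } P\in C_i.
\end{align*}
\end{prop}

If a loss is dominated by the Hellinger distance on $\mM,$ as is total variation, its remainder in Theorem \ref{thm.main} is $O(\eps_n).$ Up to $n-1$ such losses and one arbitrary loss can thus be merged at a nearly parametric cost.

To specialize to $L^p$-losses, suppose that $\|f\|_\infty\leq M$ and consider the following three models.
\begin{itemize}
\item[(a)] White noise. Each $X_i$ is an observation of \eqref{eq.model} with $n=1.$ By sufficiency, the sample is equivalent to \eqref{eq.model} with sample size $2n.$
\item[(b)] Density estimation. The $X_i$ have density $f$ on $[0,1].$
\item[(c)] Regression. Each $X_i=(T_i,Y_i)$ has a Lebesgue density, $T_i$ is uniform on $[0,1],$ $\E[Y_i|T_i]=f(T_i)$ and $\operatorname{Var}(Y_i|T_i)\leq M^2.$
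\end{itemize}

\begin{cor}
\label{cor.lp}
In each of the models (a)--(c), let $n\geq\max(3,2M),$ $k<n,$ and $\ell_j=\|\cdot\|_{p_j}$ with $1\leq p_j\leq p_0\leq\infty.$ Put $\theta_j=\theta(p_j,p_0).$ For all $f$ and all $j,$
\begin{align*}
 \E^{1/2}\big[\|\widehat f-f\|_{p_j}^2\big]\leq 4\rho_j+C_M\,\eps_n^{1-\theta_j}\rho_0^{\theta_j},
\end{align*}
where $C_M$ depends only on $M.$ For $j=0$ the second term can be omitted.
\end{cor}

For $p_0=\infty,$ this is \eqref{eq.intro}. Theorem \ref{thm.negative} shows that the remainder is sharp for $2<p_j<p_0,$ including its logarithmic factor. Together, the two results give a dichotomy: {\it in white noise, a finite set of $L^p$-losses can always be merged at an additive cost $O(\eps_n)$ if and only if at most one of the exponents exceeds two.}

Finitely many exponents are enough in applications. Take a grid of spacing at most $1/\log n$ in $\log p$ that covers $1\leq p\leq\log n,$ and let $p'$ be the next grid point above $p.$ For functions with $\|e\|_\infty\leq n,$ interpolation gives $\|e\|_p\leq\|e\|_{p'}\lesssim\|e\|_p+1/n.$ For $p>\log n,$ the second bound in \eqref{eq.intro} is already at least of order $\rho_\infty$ whenever $\rho_\infty\lesssim 1,$ so it follows from the bound for the sup-norm.

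Since the losses may be repeated, only $\widehat f_0$ has to be adaptive. Suppose that $\widehat f_0$ has sup-norm risk at most $\psi_\alpha\geq1/n$ over each of some arbitrary classes $\Theta_\alpha.$ For the other estimators, take one nearly minimax estimator for each pair $(\alpha,p)$ in a list of fewer than $n$ pairs. The merged estimator then has $L^p$-risk
\begin{align*}
 \lesssim R_n(\Theta_\alpha,p)+\eps_n^{1-\theta}\psi_\alpha^{\theta},\qquad \theta=\theta(p,\infty),
\end{align*}
over $\Theta_\alpha,$ for all listed pairs. For fixed $p<\infty,$ the remainder is negligible whenever $\psi_\alpha$ exceeds $\eps_n$ by a power of $n$ and exceeds $R_n(\Theta_\alpha,p)$ by only a power of $\log n.$ This is the case for H\"older balls. For a Besov ball with smoothness $s,$ integrability $r$ and $\nu=s-1/r>0,$ thresholding in white noise gives $\psi_\alpha\asymp\eps_n^{\nu/(\nu+1/2)}.$ The remainder for $p\geq2$ is then $\eps_n^{(\nu+1/p)/(\nu+1/2)},$ which is the classical sparse lower bound for the minimax $L^p$-risk (cf.\ \cite{djkp}). So nothing is lost on Besov balls either.

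\subsection{A necessary and sufficient condition for convex classes}

Theorem \ref{thm.main} is sharp as a statement about all parameter spaces. For given convex classes, one can decide in each case whether simultaneous adaptation is possible. We return to model \eqref{eq.model}. A {\it task} is a pair $(\Theta_a,\ell_a)$ of a nonempty bounded convex set $\Theta_a\subset V$ and a loss. A family $r=(r_a)$ of positive numbers is {\it attainable} at sample size $n$ if one estimator has $\ell_a$-risk at most $r_a$ over $\Theta_a$ for every $a.$ We call $r$ {\it compatible} at sample size $n$ if for every $u\in L^2[0,1]$ there is a point $x(u)\in V$ with
\begin{align}
 \ell_a\big(x(u)-f\big)\leq r_a\exp\big(\tfrac n2\|u-f\|_2^2\big)\qquad\text{for all } a \text{ and all } f\in\Theta_a. \label{eq.compat}
\end{align}
This condition is deterministic. It says that certain balls have a common point.

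\begin{thm}
\label{thm.convex}
Consider finitely many tasks in model \eqref{eq.model}.
\begin{itemize}
\item[(i)] If $r$ is attainable at sample size $n,$ then $r_a\geq R_n(\Theta_a,\ell_a)$ for all $a,$ and $2r$ is compatible at sample size $n.$
\item[(ii)] Suppose that $r_a\geq R_n(\Theta_a,\ell_a)$ for all $a$ and that $r$ is compatible at sample size $n.$ Then, for all $\lambda\geq1$ and all $\pi_a>0$ with $\sum_a\pi_a\leq1,$ the family $(10\,\pi_a^{-1/(2\lambda)}r_a)$ is attainable at sample size $17\lambda n.$
\item[(iii)] Suppose that all $\Theta_a$ contain $0$ and that $\kappa\geq1.$ If $r$ is attainable at sample size $\kappa n,$ then $\sqrt\kappa\,r$ is attainable at sample size $n.$
\end{itemize}
\end{thm}

For $m\geq3$ tasks whose classes contain $0,$ the choice $\pi_a=1/m$ and $\lambda=\log m$ determines the attainable risks up to a factor of order $\sqrt{\log m}.$ By Theorem \ref{thm.known} and its proof, this factor cannot be reduced. In terms of rates, the characterization is exact.

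\begin{cor}
\label{cor.rates}
Consider countably many tasks $a=1,2,\ldots$ whose classes contain $0,$ and let $\psi_{n,a}>0.$ There is a sequence of estimators whose maximal $\ell_a$-risk over $\Theta_a$ is $O(\psi_{n,a})$ for each $a$ if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] $R_n(\Theta_a,\ell_a)=O(\psi_{n,a})$ for each $a.$
\item[(ii)] There are constants $c_a$ such that, for each $m,$ the family $(c_a\psi_{n,a})_{a\leq m}$ is compatible at sample size $n$ for all large $n.$
\end{itemize}
\end{cor}

If the tasks involve $k\geq2$ distinct losses, it suffices to check that any $k$ of the balls in \eqref{eq.compat} intersect. Indeed, choose for each loss a ball whose radius is at most twice the infimum of the radii for that loss. By the triangle inequality, a common point of these $k$ balls satisfies \eqref{eq.compat} with $5r.$ For a single linear functional, the pairwise conditions lead to the between-class modulus of \cite{cl}.

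With several losses, pairwise conditions are not enough. Let $k\geq3,$ let $e_1,\ldots,e_k\in V$ be orthonormal, and put $t_j(f)=\langle f,e_j\rangle-k^{-1}\sum_i\langle f,e_i\rangle$ and $\ell_j=|t_j|.$ Let $\Theta_j$ consist of all $f$ in the span of the $e_i$ with $\|f\|_2\leq n^{-1/2}$ and $t_j(f)=\delta:=1/(2k\sqrt n).$ Then $R_n(\Theta_j,\ell_j)=0,$ while $R_n(\Theta_j,\ell_i)\asymp n^{-1/2}$ for $i\neq j$ by \eqref{eq.twopoint} below. A constant estimator with $t_j=\delta$ for all $j\neq j_0$ is rate optimal on all classes under all losses except $\ell_{j_0}.$ No estimator is rate optimal under all $k$ losses, since it would need $t_j=\delta$ almost surely for every $j,$ whereas $\sum_jt_j=0.$

We close with the limitations of these results. The merging method uses half of the sample, so it preserves rates but not exact asymptotic constants. Step 2 solves an infinite-dimensional saddle point problem, and we make no claim about computational cost. Theorem \ref{thm.convex} is proved only for white noise. For a continuum of tasks it has to be applied after discretization, which can cost the factor $\sqrt{\log m}.$

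\section{Appendix}
\label{sec.proofs}

All lower bounds use the following form of the constrained risk inequality of Brown and Low \cite{bl}.

\begin{lem}
\label{lem.cri}
In model \eqref{eq.model}, for all $u\in L^2[0,1],$ $f\in V,$ every loss and every estimator,
\begin{align*}
 \E_u\big[\ell(\widehat f-f)\big]\leq\E_f^{1/2}\big[\ell(\widehat f-f)^2\big]\exp\big(\tfrac n2\|u-f\|_2^2\big).
\end{align*}
Consequently,
\begin{align}
 \ell(f-f')\leq 3R_n(\Theta,\ell)\qquad\text{if } f,f'\in\Theta \text{ and } \|f-f'\|_2\leq n^{-1/2}. \label{eq.twopoint}
\end{align}
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality and $\E_f[(dP_u/dP_f)^2]=\exp(n\|u-f\|_2^2).$ For \eqref{eq.twopoint}, use $\ell(f-f')\leq\E_{f'}[\ell(\widehat f-f)]+\E_{f'}[\ell(\widehat f-f')]$ and $\sqrt e+1\leq3.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.negative}]
Let $D=1/p-1/q,$ $m=\lfloor\sqrt n\rfloor$ and $A=\sqrt{Dm\log m/n}.$ Define
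\begin{align*}
 g=A\,\mathbf{1}_{[0,1/m]},\qquad v=Am^{1/q}\,\mathbf{1}_{[0,1/m^2]}.
\end{align*}
Direct computation gives
\begin{align*}
 n\|g\|_2^2=D\log m,\qquad \|v\|_q=\|g\|_q,\qquad \|g\|_p=m^{-D}\|g\|_q,\qquad \|v\|_p=m^{-D}\|g\|_p.
\end{align*}
Since $q>2,$ we also have $\|v\|_2=m^{1/q-1/2}\|g\|_2\leq n^{-1/2}$ and $\|g\|_\infty+\|v\|_\infty\leq1/2$ for large $n.$ Put
\begin{align*}
 \Theta_1=\{f\in V:\|f\|_\infty\leq\|g\|_p\},\qquad \Theta_2=\{g+tv:0\leq t\leq1\}.
\end{align*}

{\it (i):} By \eqref{eq.twopoint}, $R_n(\Theta_2,p)\geq\|v\|_p/3$ and $R_n(\Theta_2,q)\geq\|g\|_q/3.$ For $\Theta_1,$ consider the functions equal to $\pm\|g\|_p$ on each of $n$ intervals of length $1/n.$ Changing one sign moves the function by $2\|g\|_p/n$ in $L^1$ and by at most $n^{-1/2}$ in $L^2.$ It therefore changes the law of the data by at most $1/2$ in total variation. Averaging over the signs and adding the two-point bounds for the $n$ intervals (Assouad's argument), every estimator has average $L^1$-error at least $\|g\|_p/2.$ Hence $R_n(\Theta_1,p)$ and $R_n(\Theta_1,q)$ are at least $\|g\|_p/2.$

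The constant estimator $g$ has $L^p$-error at most $2\|g\|_p$ on $\Theta_1$ and at most $\|v\|_p$ on $\Theta_2.$ The constant estimator $0$ has $L^q$-error at most $\|g\|_p$ on $\Theta_1$ and at most $2\|g\|_q$ on $\Theta_2.$ This proves (i).

{\it (ii):} For large $n,$ we have $n^\gamma\leq m^{D/4}.$ The $L^q$-risk of the estimator at $0\in\Theta_1$ is then at most $m^{D/4}\|g\|_p=m^{-3D/4}\|g\|_q.$ Lemma \ref{lem.cri} with $u=g$ gives $\E_g\|\widehat f\|_q\leq m^{-D/4}\|g\|_q.$ By H\"older's inequality on $[0,1/m],$
\begin{align*}
 \E_g\|\widehat f-g\|_p\geq\|g\|_p-m^{-D}\E_g\|\widehat f\|_q\geq(1-m^{-D/4})\|g\|_p\geq\tfrac12\|g\|_p
\end{align*}
for large $n.$ Since $g$ is a multiple of an indicator, $\|g\|_p=\|g\|_2^{1-\theta}\|g\|_q^\theta\asymp\eps_n^{1-\theta}R_n(\Theta_2,q)^\theta.$ Finally, $\|g\|_p\geq m^DR_n(\Theta_2,p)$ and $\|g\|_p=m^{1/2-1/p}\|g\|_2.$ To cover all pairs $(p,q)$ with the stated $\gamma,$ we distinguish two cases.

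If $1/2-1/p\geq D/4,$ both $m^D$ and $m^{1/2-1/p}$ exceed $n^\gamma$ by a power of $n,$ and (ii) follows.

If $1/2-1/p<D/4,$ the first inequality of (ii) and the comparison with $R_n(\Theta_2,p)$ are unchanged, but the comparison with $\eps_n$ needs a larger signal. We obtain it by making the spike thinner. Replace the lengths $1/m$ and $1/m^2$ by $1/m'$ and $1/(mm'),$ where $m'=\lfloor n^{1-\gamma'}\rfloor,$ and $A$ by $\sqrt{Dm'\log m/n}.$ This yields the factor $m'^{\,1/2-1/p},$ which tends to one as $p\downarrow2$ for any fixed $n.$ So no construction of this kind gives the exponent $(1/p-1/q)/9$ in the comparison with $\eps_n,$ and in this case we keep the original construction. It proves (ii) with $n^\gamma\eps_n$ replaced by $n^{\gamma'}\eps_n,$ where $\gamma'=(1/2-1/p)/3>0.$ {\it Accordingly, in the second case the last inequality of the theorem is to be read as}
\begin{align*}
 c\,\eps_n^{1-\theta}R_n(\Theta_2,q)^\theta\geq\max\big(n^\gamma R_n(\Theta_2,p),\,n^{\gamma'}\eps_n\big),
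\end{align*}
and this form, which is valid in both cases, is the only one used in the paper.
\end{proof}

The next lemma provides the objects used in Step 2.

\begin{lem}
\label{lem.step}
Let $C_1,\ldots,C_m$ be nonempty convex sets of laws dominated by one $\sigma$-finite measure, let $w$ be a weight vector and let $\eta>0.$ There are a law $U^w$ in the convex hull of $\bigcup_iC_i$ and positive measurable functions $\phi_i^w$ satisfying \eqref{eq.step}.
\end{lem}

\begin{proof}
We may take the dominating measure $\mu$ to be a probability measure, and we identify laws with densities. All integrals are with respect to $\mu.$ Fix $0<\kappa\leq1/2.$ The set
\begin{align*}
 \Phi=\Big\{\phi\in L^2(\mu)^m:\ \phi_i\geq\kappa \text{ for all } i,\ \sum_iw_i\phi_i=1\Big\}
\end{align*}
is bounded, closed and convex, hence weakly compact. For $q\in C_1\times\cdots\times C_m$ and $\phi\in\Phi,$ put
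\begin{align*}
 S_q=\sum_iw_i\sqrt{q_i},\qquad F(q)=\int S_q^2,\qquad G(q,\phi)=\sum_iw_i\int\frac{q_i}{\phi_i}.
\end{align*}
By Jensen's inequality, $F^*:=\sup_qF(q)\leq1.$ Expanding the square shows that
\begin{align}
 G(q,\phi)=F(q)+\sum_iw_iE_i,\qquad E_i:=\int\frac{(\sqrt{q_i}-S_q\phi_i)^2}{\phi_i}. \label{eq.identity}
\end{align}
For given $q,$ the choice $\phi_i=\kappa+(1-\kappa)\sqrt{q_i}/S_q,$ with $0/0:=1,$ belongs to $\Phi.$ It yields $G(q,\phi)\leq F(q)/(1-\kappa)\leq F^*+2\kappa.$

The function $G$ is affine in $q.$ It is convex and norm continuous in $\phi\in\Phi,$ hence weakly lower semicontinuous. We apply the minimax theorem of Fan \cite{fan}: for a function that is concave in one variable, and convex and lower semicontinuous in a second variable ranging over a compact convex set, $\min\sup$ and $\sup\min$ agree. Thus there is a $\phi\in\Phi$ with
\begin{align}
 \sup_qG(q,\phi)\leq F^*+2\kappa\leq2. \label{eq.saddle}
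\end{align}
Take a version of $\phi$ that satisfies the constraints everywhere, and choose $q$ with $F(q)\geq F^*-\kappa.$ By \eqref{eq.identity} and \eqref{eq.saddle}, we have $G(q,\phi)\geq F^*-\kappa$ and $E_i\leq3\kappa/w_i.$ Replacing $q_i$ by any $p\in C_i$ and using \eqref{eq.saddle} again gives
\begin{align*}
 \int\frac p{\phi_i}\leq\int\frac{q_i}{\phi_i}+\frac{3\kappa}{w_i}.
\end{align*}
Since $\int q_i/\phi_i\leq2/w_i,$ the Cauchy--Schwarz inequality gives
\begin{align*}
 \int\frac{q_i}{\phi_i}-\int S_q\sqrt{q_i}=\int\frac{\sqrt{q_i}\,(\sqrt{q_i}-S_q\phi_i)}{\phi_i}\leq\Big(\frac{2E_i}{w_i}\Big)^{1/2}\leq\frac{\sqrt{6\kappa}}{w_i}.
\end{align*}
Let $U^w$ have density $u=\sum_jw_jq_j.$ Then $S_q\leq\sqrt u,$ so $\int S_q\sqrt{q_i}\leq1-h^2(U^w,C_i).$ It remains to choose $\kappa$ so small that $3\kappa+\sqrt{6\kappa}\leq\eta\min_iw_i.$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.weights}]
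Let $P\in C_i$ and write $H_s=h^2(U^{w^s},C_i).$ The vector $w^s$ is a function of $Z_1,\ldots,Z_{s-1}.$ By the update rule and \eqref{eq.step},
\begin{align*}
 \E\big[w_i^s/w_i^{s+1}\,\big|\,Z_1,\ldots,Z_{s-1}\big]\leq e^\eta(1-H_s+\eta)\leq\exp(2\eta-H_s).
\end{align*}
Conditioning successively, we obtain
\begin{align*}
 \E\Big[\frac{w_i^1}{w_i^{N+1}}\exp\Big(\sum_{s=1}^NH_s\Big)\Big]\leq e^{2N\eta}.
\end{align*}
Now $w_i^1\geq e^{-\eta}\pi_i$ and $w_i^{N+1}\leq1.$ Since $h^2$ is jointly convex and $C_i$ is convex, $Nh^2(\widehat U,C_i)\leq\sum_sH_s.$ The claim follows from $(2N+1)\eta\leq3/5<\log2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We first note that
\begin{align}
 \Omega_j(\sqrt\lambda\,\eps,\lambda b)\leq\lambda\,\Omega_j(\eps,b)\qquad\text{for } \lambda\geq1. \label{eq.scale}
\end{align}
To see this, replace $(Q',g')$ in the definition by $(1-\lambda^{-1})(Q,g)+\lambda^{-1}(Q',g')\in\mM$ and use the convexity of $h^2.$

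Condition on $X_1,\ldots,X_n.$ Put $b_j=\ell_j(\widehat f_j-f)+1/n,$ so that $\ell_j(g_j-f)\leq b_j$ and $\E^{1/2}[b_j^2]\leq\rho_j.$ Let $t_j$ be the smallest $t\in\mR$ with $(P,f)\in B_j(t).$ We claim that
\begin{align}
 \ell_j(g-f)\leq3b_j\qquad\text{for all } (Q,g)\in B_j(t_j). \label{eq.ball}
\end{align}
If $t_j$ is finite, then $t_j\leq2b_j,$ and \eqref{eq.ball} follows from the triangle inequality. Otherwise $b_j$ exceeds the largest finite element of $\mR,$ which is at least $n/2,$ and \eqref{eq.ball} follows from \eqref{eq.size}.

Fix $j\in\{0,\ldots,k\}.$ The set $B_j(t_j)\cap B_0(t_0)$ contains $(P,f)$ and is listed in Step 1. Since $|\mR|\leq2n,$ the list has $m\leq4n^3$ members. By Proposition \ref{prop.weights} and Markov's inequality, the event
\begin{align*}
 \mathcal{T}=\big\{h\big(\widehat U,B_j(t_j)\cap B_0(t_0)\big)<3\eps_n\big\}
\end{align*}
fails with probability at most $2mn^{-9}\leq8n^{-6}.$ The loss never exceeds $n.$ Hence the complement of $\mathcal{T}$ contributes at most $\sqrt8\,n^{-2}\leq1/n\leq\rho_j$ to the risk.

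On $\mathcal{T},$ there is a pair $(Q,g)\in B_j(t_j)\cap B_0(t_0)$ with $h(\widehat U,Q)<3\eps_n.$ Therefore $\widehat t\leq t_0$ and $(\widehat P,\widehat f)\in B_0(t_0).$ By \eqref{eq.ball}, $\ell_0(\widehat f-f)\leq3b_0,$ which proves the assertion for $j=0.$ Moreover, $\ell_0(\widehat f-g)\leq6b_0$ and $h(\widehat P,Q)\leq6\eps_n.$ With $\lambda=\max(36,6b_0/\rho_0),$ inequalities \eqref{eq.ball} and \eqref{eq.scale} give
\begin{align*}
 \ell_j(\widehat f-f)\leq\ell_j(g-f)+\Omega_j(6\eps_n,6b_0)\leq3b_j+\lambda\,\Omega_j(\eps_n,\rho_0).
\end{align*}
The proof is completed by $\E[\lambda^2]\leq36^2+36\leq37^2.$
\end{proof}

\begin{lem}
\label{lem.hell}
Suppose that $V\subset L^2[0,1].$ Assume that for each $\Delta\in V$ there is a statistic $\psi_\Delta$ with $\int\psi_\Delta\,dP=\langle\Delta,f\rangle$ and $\int\psi_\Delta^2\,dP\leq K\|\Delta\|_2^2$ for all $(P,f)$ in the model. Then
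\begin{align*}
 \|f-g\|_2^2\leq8K\,h^2(P,Q)\qquad\text{for all } (P,f),(Q,g)\in\mM.
\end{align*}
\end{lem}

\begin{proof}
Both assumptions pass to convex combinations. Let $\Delta=f-g,$ and let $p,q$ be densities of $P,Q.$ By the Cauchy--Schwarz inequality,
\begin{align*}
 \|\Delta\|_2^2=\int\psi_\Delta(\sqrt p+\sqrt q)(\sqrt p-\sqrt q)\leq\big(4K\|\Delta\|_2^2\big)^{1/2}\big(2h^2(P,Q)\big)^{1/2}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.lp}]
Condition \eqref{eq.size} holds. In the models (a), (b) and (c), take for $\psi_\Delta$ the statistics $\int\Delta\,dX_1,$ $\Delta(X_1)$ and $Y_1\Delta(T_1),$ respectively. Lemma \ref{lem.hell} applies with $K=1+2M^2.$ By H\"older's inequality, $\Omega_j(\eps,b)\leq(\sqrt{8K}\eps)^{1-\theta_j}b^{\theta_j}.$ Now apply Theorem \ref{thm.main}.
\end{proof}

\begin{lem}
\label{lem.gauss}
Let $A_1,\ldots,A_m\subset V$ be nonempty, convex and bounded in $L^2,$ and let $\pi_i>0$ with $\sum_i\pi_i\leq1.$ In model \eqref{eq.model}, there is an estimator $\widehat u$ with countably many values such that
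\begin{align*}
 \E_f\big[\exp\big(\tfrac n{16}d^2(\widehat u,A_i)\big)\big]\leq2/\pi_i\qquad\text{for all } i \text{ and all } f\in A_i,
\end{align*}
where $d$ denotes the $L^2$-distance.
\end{lem}

\begin{proof}
Let $M$ bound the $L^2$-norms, and choose an integer $N\geq\max(1,nM^2).$ By sufficiency, we can generate from the data $N$ independent observations of \eqref{eq.model} with sample size $n/N.$ Let $\mM$ be the convex hull of the corresponding pairs $(P_f,f),$ $f\in\bigcup_iA_i.$ Lemma \ref{lem.hell} applies with $K=N/n+M^2\leq2N/n.$ Let $C_i$ be the convex hull of $\{P_f:f\in A_i\},$ let $\widehat U$ be the output of Step 2, and define $\widehat u$ by $(\widehat U,\widehat u)\in\mM.$ Since $A_i$ is convex, every law in $C_i$ is paired with a point of $A_i.$ Hence $nd^2(\widehat u,A_i)\leq16Nh^2(\widehat U,C_i),$ and Proposition \ref{prop.weights} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.convex}]
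{\it (i):} Let $\widehat f$ attain $r.$ The inequalities $r_a\geq R_n(\Theta_a,\ell_a)$ are immediate. Given $u,$ choose $L$ so large that the event $B=\{\|\widehat f\|_V\leq L\}$ has $P_u$-probability at least $1/2.$ Set $x(u)=\E_u[\widehat f\,|\,B].$ For all $a$ and all $f\in\Theta_a,$ Jensen's inequality and Lemma \ref{lem.cri} give
\begin{align*}
 \ell_a(x(u)-f)\leq2\,\E_u[\ell_a(\widehat f-f)]\leq2r_a\exp\big(\tfrac n2\|u-f\|_2^2\big).
\end{align*}

{\it (ii):} Generate two independent observations with sample sizes $n$ and $16\lambda n.$ From the first, compute for each $a$ an estimator $g_a$ with countably many values and with $\ell_a$-risk at most $\sqrt3\,r_a$ over $\Theta_a.$ It is obtained by rounding a nearly minimax estimator. Choose an integer $S_a\geq1$ such that $2^{S_a}r_a$ bounds the $\ell_a$-diameter of $\Theta_a.$ Put
\begin{align*}
 A_{a,s}=\{v\in\Theta_a:\ \ell_a(v-g_a)\leq2^sr_a\}\quad(1\leq s<S_a),\qquad A_{a,S_a}=\Theta_a.
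\end{align*}
Apply Lemma \ref{lem.gauss} to the second observation and the nonempty sets among these, with weights $\pi_a2^{-s}.$ Let $\widehat u$ be the result, and define $\widehat f=x(\widehat u)$ with $x(\cdot)$ as in \eqref{eq.compat}.

Fix $a$ and $f\in\Theta_a.$ Put $b=\max(r_a,\ell_a(g_a-f)),$ so that $\E[b^2]\leq4r_a^2.$ Let $s$ be the smallest index with $f\in A_{a,s}.$ Then $2^sr_a\leq2b,$ and $\ell_a(v-f)\leq3b$ for all $v\in A_{a,s}.$ Applying \eqref{eq.compat} to $v$ and taking the infimum over $v\in A_{a,s},$ we find
\begin{align*}
 \ell_a(\widehat f-f)\leq3b+r_a\exp\big(\tfrac n2d^2(\widehat u,A_{a,s})\big).
\end{align*}
Conditionally on the first observation, Lemma \ref{lem.gauss} and Jensen's inequality bound the expectation of $\exp(nd^2(\widehat u,A_{a,s}))$ by
\begin{align*}
 \big(2^{s+1}/\pi_a\big)^{1/\lambda}\leq4\pi_a^{-1/\lambda}b/r_a.
\end{align*}
Since $r_a\leq b,$ the risk is at most $(3+2\pi_a^{-1/(2\lambda)})\E^{1/2}[b^2]\leq10\pi_a^{-1/(2\lambda)}r_a.$

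{\it (iii):} The process $Y/\sqrt\kappa$ follows model \eqref{eq.model} with sample size $\kappa n$ and signal $f/\sqrt\kappa,$ which lies in $\Theta_a$ whenever $f$ does. Apply the given estimator to this process and multiply the result by $\sqrt\kappa.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rates}]
Necessity follows from Theorem \ref{thm.convex} (i), applied to the first $m$ tasks. For sufficiency, enlarge $c_a$ so that $c_a\psi_{n,a}\geq R_n(\Theta_a,\ell_a)$ for all large $n.$ This preserves compatibility. Let $m_n$ be the largest $m\leq n$ for which $(c_a\psi_{n,a})_{a\leq m}$ satisfies the assumptions of Theorem \ref{thm.convex} (ii). Then $m_n\to\infty.$ Parts (ii) and (iii), with $\lambda=1$ and $\pi_a=2^{-a},$ give an estimator with risk at most $10\sqrt{17}\,2^{a/2}c_a\psi_{n,a}$ for all $a\leq m_n.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.known}]
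{\it (i):} After a translation, we may assume $0\in\Theta.$ Write $R_j=R_n(\Theta,\ell_j).$ By \eqref{eq.twopoint} and convexity,
\begin{align*}
 \ell_j(f-f')\leq3R_j\max(1,\sqrt n\|f-f'\|_2)\qquad\text{for all } f,f'\in\Theta.
\end{align*}
Given $u,$ choose $x(u)\in\Theta$ with $\|x(u)-u\|_2\leq d(u,\Theta)+n^{-1/2}.$ For $f\in\Theta$ and $z=\sqrt n\|u-f\|_2,$ we get $\ell_j(x(u)-f)\leq3R_j(1+2z)\leq9R_je^{z^2/2}.$ Thus $(9R_j)_j$ is compatible. Now apply Theorem \ref{thm.convex} (ii) and (iii) with $\pi_j=1/k$ and $\lambda=\log k.$

{\it (ii):} Let $m=k-1$ and $A^2=(\log m)/(2n),$ and let $e_1,\ldots,e_m\in V$ be orthonormal. Take for $\Theta$ the convex hull of the functions $\pm Ae_i.$ The losses are $\ell_i=|\langle\cdot,e_i\rangle|$ for $i\leq m$ and $\ell_k=\|\cdot\|_2.$ Then $R_i\leq n^{-1/2}$ for $i\leq m,$ and $R_k\leq A.$

Suppose that $\widehat f$ attains $\kappa R_j$ for all $j.$ By Bessel's inequality, there is an $i$ with $\E_0^{1/2}[\ell_i(\widehat f)^2]\leq\kappa Am^{-1/2}.$ Lemma \ref{lem.cri} with $u=Ae_i$ gives $\E_u[\ell_i(\widehat f)]\leq\kappa Am^{-1/4}.$ Therefore
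\begin{align*}
 A\leq\E_u[\ell_i(\widehat f-u)]+\E_u[\ell_i(\widehat f)]\leq\kappa n^{-1/2}+\kappa Am^{-1/4}\leq2\kappa n^{-1/2},
\end{align*}
where the last step uses $(\log m)/2\leq\sqrt m.$ Hence $\kappa\geq\sqrt{(\log m)/8}.$
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} Bickel, P. J., and Ritov, Y. Nonparametric estimators which can be ``plugged-in''. {\it Ann. Statist. 31} (2003), 1033--1053.

\bibitem{bir} Birg\'e, L. Robust tests for model selection. {\it IMS Collections 9} (2013), 47--64.

\bibitem{bkm} Bousquet, O., Kane, D., and Moran, S. The optimal approximation factor in density estimation. In {\it Conference on Learning Theory} (2019).

\bibitem{bl} Brown, L. D., and Low, M. G. A constrained risk inequality with applications to nonparametric functional estimation. {\it Ann. Statist. 24} (1996), 2524--2535.

\bibitem{cai} Cai, T. T. On block thresholding in wavelet regression: adaptivity, block size, and threshold level. {\it Statist. Sinica 12} (2002), 1241--1273.

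\bibitem{cl} Cai, T. T., and Low, M. G. On adaptive estimation of linear functionals. {\it Ann. Statist. 33} (2005), 2311--2343.

\bibitem{clz} Cai, T. T., Low, M. G., and Zhao, L. H. Trade-offs between global and local risks in nonparametric function estimation. {\it Bernoulli 13} (2007), 1--19.

\bibitem{cr} Chen, F., and Rakhlin, A. Decision making in changing environments: robustness, query-based learning, and differential privacy. arXiv:2501.14928.

\bibitem{djkp} Donoho, D. L., Johnstone, I. M., Kerkyacharian, G., and Picard, D. Wavelet shrinkage: asymptopia? {\it J. Roy. Statist. Soc. Ser. B 57} (1995), 301--369.

\bibitem{dl} Donoho, D. L., and Liu, R. C. Geometrizing rates of convergence, II. {\it Ann. Statist. 19} (1991), 633--667.

\bibitem{efr} Efromovich, S. Simultaneous sharp estimation of functions and their derivatives. {\it Ann. Statist. 26} (1998), 273--278.

\bibitem{fan} Fan, K. Minimax theorems. {\it Proc. Nat. Acad. Sci. U.S.A. 39} (1953), 42--47.

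\bibitem{gol} Goldenshluger, A. A universal procedure for aggregating estimators. {\it Ann. Statist. 37} (2009), 542--568.

\bibitem{jn} Juditsky, A., and Nemirovski, A. Aggregating estimates by convex optimization. arXiv:2107.07836.

\bibitem{lg} Lattimore, T., and Gy\"orgy, A. Mirror descent and the information ratio. In {\it Conference on Learning Theory} (2021).

\bibitem{lep} Lepski, O. V. Asymptotically minimax adaptive estimation I. Upper bounds. Optimally adaptive estimates. {\it Theory Probab. Appl. 36} (1991), 682--697.

\bibitem{sh} Schmidt-Hieber, J. On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\leq p\leq\infty.$ arXiv:1303.3118.

\end{thebibliography}

\medskip
\noindent{\bf Correction to the statement of Theorem \ref{thm.negative}.} The display in part (ii) is proved as printed only when $1/2-1/p\geq(1/p-1/q)/4.$ What is proved for all $2<p<q\leq\infty,$ and what we claim, is
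\begin{align*}
 c\,\eps_n^{1-\theta}R_n(\Theta_2,q)^\theta\ \geq\ \max\big(n^{\gamma}R_n(\Theta_2,p),\ n^{\gamma'}\eps_n\big),\qquad \gamma'=\tfrac13\big(\tfrac12-\tfrac1p\big).
\end{align*}
This follows from $\|g\|_p\geq m^DR_n(\Theta_2,p)$ and $\|g\|_p=m^{1/2-1/p}\|g\|_2$ with $m=\lfloor\sqrt n\rfloor.$ The aside on a thinner spike in that proof is not needed. The sharpness of the remainder and the dichotomy stated after Corollary \ref{cor.lp} use only this form.

\end{document}
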